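\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SN}{\mathit{SN}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\tra}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\dd}[1]{\llbracket #1\rrbracket}
\newcommand{\up}[2]{+\langle #1,#2\rangle}
\newcommand{\Cp}{\mathcal{C}'}
\newcommand{\Cs}{\mathcal{C}^{*}}
\newcommand{\CR}[1]{\textup{(CR$_{#1}$)}}
\newcommand{\CRp}{\textup{(CR$'_3$)}}
\newcommand{\CRs}{\textup{(CR$^*_3$)}}
\newcommand{\CRa}{\textup{(CR$_{3\mathrm{aux}}$)}}
\newcommand{\cX}{\overline{X}}
\newcommand{\K}{\mathsf{K}}

\begin{document}

\title[Corrected reducibility candidates]{A short completeness proof for
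corrected reducibility candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cousineau stated in 2012 that a theory in minimal deduction modulo
\emph{\`a la Curry} is strongly normalizing exactly when it has a model in a
certain pre-Heyting algebra $\Cp$ of reducibility candidates. That statement is
false: the conditions defining $\Cp$ are contradictory. This paper replaces one
of these conditions and proves the resulting equivalence, for the same theories,
by a short argument that needs neither standardization nor subject reduction.
It also shows that the obvious repairs of $\Cp$ are incomplete, and that so are
Girard's original candidates.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Since G\"odel's completeness theorem, the consistency of a first-order
theory has been known to be equivalent to the existence of a model. It is
natural to look for a similar description of a stronger property, the
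termination of cut elimination.

\medskip
\noindent Deduction modulo \cite{DHK} makes this question precise. A theory is a
congruence on propositions, proofs are $\lambda$-terms, and the theory is
\emph{strongly normalizing} when none of its proofs has an infinite
$\beta$-reduction. Building on the method of Tait \cite{Tait} and Girard
\cite{Girard}, Dowek and Werner \cite{DW} showed that this holds whenever the
theory has a model whose truth values are \emph{reducibility candidates}. Dowek
\cite{Dowek} then organized these truth values into a \emph{pre-Heyting algebra}.

\medskip
\noindent Cousineau \cite{Cou12}, continuing his thesis \cite{Cou09}, addressed
the converse for proof-terms \`a la Curry. He replaced Girard's expansion
condition \CR3 by a condition \CRp, and called $\Cp$ the resulting algebra. His
main theorem \cite[Section~4.3]{Cou12} asserts that a theory in minimal deduction
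modulo is strongly normalizing if and only if it has a $\Cp$-valued model. The
model is obtained by closing the set of proofs of each proposition under \CRp,
in countably many stages. The hardest step is that this closure contains only
strongly normalizing terms. For it, the reader is referred to a
standardization-like argument in the thesis. We know of no later proof or
correction.

\medskip
\noindent \textbf{The theorem is false as stated, so what we prove is a corrected
form of it.} Our results are the following.
\begin{itemize}
\item The domain of $\Cp$ is empty (Theorem~\ref{empty}).
\item The equivalence holds, for all the theories of \cite{Cou12}, once \CRp\ is
replaced by a condition \CRs\ that restricts the arguments a redex may erase
(Theorem~\ref{main}). The algebra is still independent of the theory, and the
connectives keep their interpretation. The only other change is that
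non-emptiness is asked of the values of a model, rather than of every element of
the algebra.
\item Merely weakening \CRp\ cannot work, as long as its simplest instance is
kept. A strongly normalizing theory is exhibited that has no model satisfying
that instance (Theorem~\ref{nogo}).
\end{itemize}

\medskip
\noindent In our completeness proof, a proposition is interpreted by the terms
that terminate at least as well as one of its proofs. These terms are strongly
normalizing by definition. The staged closure, the inductions on its stages,
standardization and subject reduction all disappear. What remains is one
induction with four short cases (Lemma~\ref{context}). No result is borrowed from
\cite{Cou12} or from elsewhere.

\medskip
\noindent Several ideas are borrowed. The framework, and the plan of starting
from the proofs in a universal context, are Cousineau's. Such contexts, and the
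$\eta$-expansion argument for implication, go back to Hindley \cite{Hindley}; see
Mitchell \cite{Mitchell} for quantifiers read as intersections. Riba \cite{Riba}
described Girard's candidates as the downward closed sets of an observational
preorder. Our preorder has the form used by Mason and Talcott \cite{MT}, and
Lemma~\ref{context} is a context lemma in the style of Milner \cite{Milner}. The
special status of non-erasing redexes is familiar from the conservation theorem
\cite[Section~13.4]{Bar}, and the trick of Lemma~\ref{abs} is akin to the
translations into non-erasing calculi, such as Klop's \cite{Klop}.
Section~\ref{s:nogo} uses the standard device of biorthogonal closure, and a loop
of the kind Mendler \cite{Mendler} built from a negative type equation.

\medskip
\noindent Sections~\ref{s:mdm} and~\ref{s:rc} fix the syntax and the semantics.
Section~\ref{s:toward} refutes the published statement and introduces \CRs.
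Section~\ref{s:main} proves the corrected theorem. Section~\ref{s:nogo}, on which
nothing else depends, rules out the milder corrections.

\section{Minimal deduction modulo}\label{s:mdm}

\subsection{Theories and typing}

Fix a first-order signature with at least one predicate symbol, and infinitely
many term-variables $x,y,\dots$ Terms are written $t$. Propositions are built
from atomic ones with $\Ra$ and $\forall$. All expressions are taken up to
renaming of bound variables, and substitution avoids capture unless we say
otherwise.

\begin{definition}[Theory]
A \emph{theory} is an equivalence relation $\equiv$ on propositions that is
compatible with $\Ra$, with $\forall$ and with substitution of terms.
\end{definition}

\noindent Compatibility with substitution holds for any congruence generated by
rewrite rules, and is used tacitly in the substitutivity lemma of \cite{Cou12}.
Nothing else is assumed of $\equiv$. In particular it may be \emph{confusing},
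that is, identify an implication with a universal proposition.

\begin{definition}[Proof-terms and typing]
\emph{Proof-terms} are the pure $\lambda$-terms
$\pi::=\alpha\mid\lambda\alpha.\pi\mid\pi\pi$. A \emph{context} $\Gamma$ is a
finite set of declarations $\alpha:A$ with distinct proof-variables. The typing
rules are the axiom and the introduction and elimination rules for $\Ra$ and
$\forall$:
\begin{gather*}
\frac{}{\Gamma,\alpha:A\vdash\alpha:B}\ {\scriptstyle A\equiv B}\\[1ex]
\frac{\Gamma,\alpha:A\vdash\pi:B}{\Gamma\vdash\lambda\alpha.\pi:C}\
{\scriptstyle C\equiv A\Ra B}
\qquad
\frac{\Gamma\vdash\pi:C\quad\Gamma\vdash\mu:A}{\Gamma\vdash\pi\mu:B}\
{\scriptstyle C\equiv A\Ra B}\\[1ex]
\frac{\Gamma\vdash\pi:A}{\Gamma\vdash\pi:B}\
{\scriptstyle B\equiv\forall x.A,\ x\notin\FV(\Gamma)}
\qquad
\frac{\Gamma\vdash\pi:B}{\Gamma\vdash\pi:C}\
{\scriptstyle B\equiv\forall x.A,\ C\equiv(t/x)A}
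\end{gather*}
\end{definition}

\noindent We use two routine facts about typing. The proposition of a derivable
judgement may be replaced by a congruent one, by inspection of the last rule. Its
context may be enlarged (\emph{weakening}), by induction on the derivation,
renaming the variables discharged or generalized in it. By weakening, it does not
matter whether the premises of $\Ra$-elimination share their context.

As the universal context of \cite{Cou12} also requires, there are at least as
many proof-variables as propositions. For a countable language, countably many
suffice.

\subsection{$\beta$-reduction and strong normalization}

The relation $\to$ is the contextual closure of
$(\lambda\alpha.\pi)\mu\to(\mu/\alpha)\pi$. We write $\pi\vec\rho$ for
$\pi\rho_1\cdots\rho_k$, where $k\ge0$. The letter $\sigma$ denotes a simultaneous
substitution of proof-terms for finitely many proof-variables, and
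$\sigma\up\alpha\mu$ is $\sigma$ modified so as to send $\alpha$ to $\mu$.

\begin{definition}[Strong normalization]
$\SN$ is the set of proof-terms with no infinite reduction sequence. A theory is
\emph{strongly normalizing} if $\Gamma\vdash\pi:A$ always implies $\pi\in\SN$.
\end{definition}

\noindent The set $\SN$ is closed under reducts and subterms, and
$\sigma\pi\in\SN$ implies $\pi\in\SN$. The \emph{rank} of $\pi\in\SN$ is the pair
formed by the length of its longest reduction sequence and its size. Ranks are
ordered lexicographically, so reducts and proper subterms have smaller rank.

Every proof-term has one of the three shapes in the next lemma, whose last item
is known as the fundamental lemma of perpetuality \cite{RSSX}.

\begin{lemma}\label{head}\hfill
\begin{enumerate}
\item $\lambda\alpha.\pi\in\SN$ if and only if $\pi\in\SN$.
\item $\alpha\vec\rho\in\SN$ if and only if every $\rho_i\in\SN$.
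\item $(\lambda\alpha.\pi)\mu\vec\rho\in\SN$ if and only if $\mu\in\SN$ and
$((\mu/\alpha)\pi)\vec\rho\in\SN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the ``if'' part of (3) needs an argument. Its hypotheses put $\pi$, $\mu$ and
the $\rho_i$ in $\SN$. So an infinite reduction must at some point contract the
head redex, giving $((\mu'/\alpha)\pi')\vec\rho\,'$ with $\pi\to^*\pi'$,
$\mu\to^*\mu'$ and $\rho_i\to^*\rho_i'$. But $((\mu/\alpha)\pi)\vec\rho$ reduces to
this term, which is therefore in $\SN$.
\end{proof}

\section{Reducibility candidates and pre-Heyting algebras}\label{s:rc}

\noindent A proof-term is \emph{neutral} if it is not an abstraction. Girard's
candidates are the sets $E$ of proof-terms such that:
\begin{itemize}
\item[\CR1] $E\subseteq\SN$;
\item[\CR2] $E$ is closed under reduction;
\item[\CR3] $E$ contains every neutral term all of whose one-step reducts are in $E$.
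\end{itemize}
For $a,b\subseteq\SN$ and a family $F$ of subsets of $\SN$, put
\[
a\tra b=\{\pi\in\SN\mid\pi\mu\in b\text{ for all }\mu\in a\},\qquad
\tfa F=\{\pi\in\SN\mid\pi\in a\text{ for all }a\in F\}.
\]
The restriction to $\SN$ matters only when $a$ or $F$ is empty.

A \emph{pre-Heyting algebra}, in the sense of \cite{Cou12}, is a preordered set
with a binary operation $\tra$ and a greatest lower bound operation $\tfa$, the
latter being defined on a collection of subsets stable under
$F\mapsto\{a\tra b\mid b\in F\}$. So any class of subsets of $\SN$ that is closed
under the two operations above is a pre-Heyting algebra for inclusion.

\begin{definition}[Model]\label{model}
An \emph{environment} $\phi$ maps term-variables to terms. Let $\mathcal C$ be a
class of subsets of $\SN$. A \emph{$\mathcal C$-valued model} of a theory assigns
a set $\dd A_\phi\in\mathcal C$ to each proposition and environment, so that
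\begin{itemize}
\item[(M1)] $\dd{A\Ra B}_\phi=\dd A_\phi\tra\dd B_\phi$;
\item[(M2)] $\dd{\forall x.A}_\phi=\bigcap_t\dd A_{\phi\up xt}$;
\item[(M3)] $\dd{(t/x)A}_\phi=\dd A_{\phi\up x{\phi t}}$;
\item[(M4)] $\dd A_\phi=\dd B_\phi$ whenever $A\equiv B$.
\end{itemize}
The model is \emph{inhabited} if none of its values is empty.
\end{definition}

\noindent This is the notion of model of \cite[Section~3]{Cou12}.\footnote{There,
(M3) is printed with $t$ in place of its value $\phi t$. We follow the
substitution lemma of \cite[Section~2.3]{Cou12}, which that clause is said to
express. Our negative results do not depend on (M3).} The models considered there
are all inhabited, since the elements of $\Cp$ are required to be non-empty.

\section{Toward completeness}\label{s:toward}

\subsection{On the \CRp\ property}

Write $[\mu_i/\alpha_i]_i\,\nu$ for substitution \emph{with capture}. The domain of
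$\Cp$ consists of the non-empty sets $E$ that satisfy \CR1, \CR2 and
\begin{itemize}
\item[\CRp] if $\mu_1,\dots,\mu_n$ are neutral and not normal, and
$[\rho_i/\alpha_i]_i\,\nu\in E$ for every choice of one-step reducts
$\mu_i\to\rho_i$, then $[\mu_i/\alpha_i]_i\,\nu\in E$.
\end{itemize}
Capture is explicitly required in \cite[Section~3.1]{Cou12}, and the completeness
argument of that paper relies on it.

\begin{theorem}\label{empty}
No non-empty set satisfies \CR1, \CR2 and \CRp. Hence no theory has a
$\Cp$-valued model.
\end{theorem}

\begin{proof}
By \CR1 and \CR2, such a set $E$ contains a normal term $\tau$. Take distinct
variables $\alpha,\beta,\gamma$ not free in $\tau$, and let
$\delta=\lambda\beta.\beta\beta$. The neutral term $(\lambda\beta.\tau)\delta$ has
$\tau$ as its only reduct, so it is in $E$, by \CRp\ with $\nu=\alpha$. The neutral
term $\mu=(\lambda\gamma.\tau)(\beta\beta)$ also has $\tau$ as its only reduct. So
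\CRp, with $\nu=(\lambda\beta.\alpha)\delta$, gives
\[
\bigl(\lambda\beta.(\lambda\gamma.\tau)(\beta\beta)\bigr)\,\delta\in E .
\]
This term reduces to $(\lambda\gamma.\tau)(\delta\delta)\notin\SN$, contradicting \CR1.
\end{proof}

\noindent Strongly normalizing theories exist, for instance the one in which
$\equiv$ is equality. So the main theorem of \cite{Cou12} fails. The same example
refutes the claim, in \cite[Section~4.2]{Cou12}, that the staged closure satisfies
\CR1: if $\tau$ is a variable of the right type, the displayed term enters at the
second stage.

One might forbid capture, or ask that the $\mu_i$ or the resulting term be in
$\SN$. Given \CR1, each of these variants still implies the instance $n=1$,
$\nu=\alpha_1$, which is also a consequence of \CR3:
\begin{itemize}
\item[] \CRa\ \ $E$ contains every neutral, non-normal term all of whose one-step
reducts are in $E$.
\end{itemize}
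Section~\ref{s:nogo} shows that this instance already prevents completeness.

\subsection{On erased arguments}

In the example, an expansion brings in the argument $\beta\beta$, which has no
relation to $E$ and later diverges. We therefore ask that an erased argument be
itself acceptable to $E$:
\begin{itemize}
\item[\CRs] suppose $((\mu/\alpha)\pi)\vec\rho\in E$. If $\alpha$ is free in $\pi$,
or if $\mu\vec\rho\in E$, then $(\lambda\alpha.\pi)\mu\vec\rho\in E$.
\end{itemize}
The next lemma shows that no model built with the usual candidates is lost. It is
not needed in Section~\ref{s:main}.

\begin{lemma}\label{H}
If $E$ satisfies \CR1, \CR2 and \CRa, then
\begin{equation}
\mu\in\SN\ \text{ and }\ ((\mu/\alpha)\pi)\vec\rho\in E\quad\text{imply}\quad
(\lambda\alpha.\pi)\mu\vec\rho\in E.\tag{H}
\end{equation}
In particular $E$ satisfies \CRs.
\end{lemma}

\begin{proof}
The term $(\lambda\alpha.\pi)\mu\vec\rho$ is in $\SN$ by Lemma~\ref{head}; we argue
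by induction on its rank. A one-step reduct is either $((\mu/\alpha)\pi)\vec\rho$,
or a term of the same shape, to which the induction hypothesis applies by \CR2.
So \CRa\ gives (H). In both cases of \CRs, $\mu$ is a subterm of an element of
$E$, hence is in $\SN$.
\end{proof}

\section{Complete reducibility candidates \`a la Curry}\label{s:main}

\begin{definition}[The algebra $\Cs$]
$\Cs$ is the class of all sets of proof-terms that satisfy \CR1, \CR2 and \CRs,
ordered by inclusion and equipped with $\tra$ and $\tfa$.
\end{definition}

\noindent This is a pre-Heyting algebra. Indeed $\SN\in\Cs$ by Lemma~\ref{head}(3),
and the three conditions are preserved by intersections. If $b\in\Cs$ and $\tau$
is a proof-term, then $\{\pi\mid\pi\tau\in b\}\in\Cs$; for \CRs, append $\tau$ to
$\vec\rho$. Finally, $a\tra b$ is the intersection of $\SN$ with these sets, for
$\tau\in a$.

\subsection{Soundness}

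Although \CRs\ restricts erasure, a single element of $a\tra b$ is enough to erase
any element of $a$ within $b$.

\begin{lemma}\label{abs}
Let $a,b\in\Cs$, with $a$ and $a\tra b$ non-empty. If $(\mu/\alpha)\pi\in b$ for all
$\mu\in a$, then $\lambda\alpha.\pi\in a\tra b$.
\end{lemma}

\begin{proof}
Let $\mu\in a$; we need $(\lambda\alpha.\pi)\mu\in b$. If $\alpha$ is free in $\pi$,
this is \CRs. Otherwise $\pi\in b$. Take $\tau\in a\tra b$ and a fresh $\beta$. Since
$\tau\mu\in b$, the second case of \CRs\ gives $(\lambda\alpha.\pi)(\tau\mu)\in b$.
The first case then gives
\[
\bigl(\lambda\beta.(\lambda\alpha.\pi)(\tau\beta)\bigr)\mu\in b .
\]
This term reduces to $(\lambda\beta.\pi)\mu=(\lambda\alpha.\pi)\mu$, and \CR2
concludes.
\end{proof}

\begin{lemma}[Adequacy]\label{adequacy}
Consider an inhabited $\Cs$-valued model. If $\Gamma\vdash\pi:A$, and
$\sigma\alpha\in\dd B_\phi$ for all $(\alpha:B)\in\Gamma$, then
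$\sigma\pi\in\dd A_\phi$.
\end{lemma}

\begin{proof}
By induction on the derivation, for all $\sigma$ and $\phi$. By (M4), the
congruences in the rules may be read as equalities. The axiom case is the
hypothesis, $\Ra$-elimination follows from (M1), and $\forall$-elimination from
(M2) and (M3).
\begin{itemize}
\item $\Ra$-introduction, with premise $\Gamma,\alpha:B\vdash\nu:C$. Write
$\sigma(\lambda\alpha.\nu)=\lambda\beta.\nu'$ with $\beta$ fresh. For
$\mu\in\dd B_\phi$, the induction hypothesis gives
$(\mu/\beta)\nu'=(\sigma\up\alpha\mu)\nu\in\dd C_\phi$. The sets $\dd B_\phi$ and
$\dd B_\phi\tra\dd C_\phi=\dd{B\Ra C}_\phi$ are non-empty, so Lemma~\ref{abs} applies.
\item $\forall$-introduction on $x$. If $x$ is not free in $B$, then
$\dd B_{\phi\up xt}=\dd B_\phi$: for a variable $y\ne x$ we have $B=(y/x)B$, so by
(M3) both sides equal $\dd B_{\phi\up x{\phi y}}$. Hence the induction hypothesis
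applies to $\sigma$ and to each $\phi\up xt$, and (M2) concludes.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Soundness]\label{sound}
A theory with an inhabited $\Cs$-valued model is strongly normalizing.
\end{theorem}

\begin{proof}
Let $\Gamma\vdash\pi:A$ and fix $\phi$. As the model is inhabited, there is a
$\sigma$ as in Lemma~\ref{adequacy}. Then $\sigma\pi\in\SN$, so $\pi\in\SN$.
\end{proof}

\subsection{Completeness}

We first compare untyped terms by how well they terminate.

\begin{definition}[Termination preorder]
We write $\pi\preceq\pi'$ if, for all $\sigma$ and $\vec\rho$,
\[
(\sigma\pi')\vec\rho\in\SN\quad\text{implies}\quad(\sigma\pi)\vec\rho\in\SN .
\]
\end{definition}

\noindent It is immediate that $\preceq$ is a preorder, that it is stable under
substitution, and that $\pi\preceq\pi'$ whenever $\pi'\to^*\pi$.

\begin{lemma}[Context lemma]\label{context}
If $\mu\preceq\mu'$ and $(\mu'/\alpha)\nu\in\SN$, then $(\mu/\alpha)\nu\in\SN$.
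\end{lemma}

\begin{proof}
We may assume that $\alpha$ is free in neither $\mu$ nor $\mu'$. For any term
$\rho$, write $\rho^+=(\mu'/\alpha)\rho$ and $\rho^-=(\mu/\alpha)\rho$. We argue by
induction on the rank of $\nu^+$ and, for equal ranks, on the number of free
occurrences of $\alpha$ in $\nu$. Bound variables are taken fresh.
\begin{itemize}
\item If $\nu=\lambda\beta.\pi$, then $\pi^-\in\SN$ by induction.
\item If $\nu=\beta\vec\rho$ with $\beta\ne\alpha$, then each $\rho_i^-\in\SN$ by
induction.
\item If $\nu=(\lambda\beta.\pi)\tau\vec\rho$, let $\nu_1=((\tau/\beta)\pi)\vec\rho$.
Then $\tau^+$ is a proper subterm of $\nu^+$, and $\nu^+\to\nu_1^+$. So $\tau^-$ and
$\nu_1^-$ are in $\SN$ by induction.
\end{itemize}
In these three cases, $\nu^-\in\SN$ by Lemma~\ref{head}.
\begin{itemize}
\item If $\nu=\alpha\vec\rho$, let $\nu_1=\mu'\vec\rho$. Then $\nu_1^+=\nu^+$, and
$\nu_1$ has one occurrence of $\alpha$ fewer. So $\nu_1^-=\mu'\vec\rho^{\,-}\in\SN$ by
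induction. Since $\mu\preceq\mu'$, we get $\nu^-=\mu\vec\rho^{\,-}\in\SN$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{compat}\hfill
\begin{enumerate}
\item If $\pi\preceq\pi'$ and $\mu\preceq\mu'$, then $\pi\mu\preceq\pi'\mu'$.
\item If $\pi\alpha\preceq\pi'$ and $\alpha$ is not free in $\pi$, then
$\pi\preceq\lambda\alpha.\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(\sigma\pi')(\sigma\mu')\vec\rho\in\SN$, then
$(\sigma\pi)(\sigma\mu')\vec\rho\in\SN$, because $\pi\preceq\pi'$. As
$\sigma\mu\preceq\sigma\mu'$, Lemma~\ref{context} gives
$(\sigma\pi)(\sigma\mu)\vec\rho\in\SN$.

(2) Suppose $(\sigma(\lambda\alpha.\pi'))\rho_1\cdots\rho_k\in\SN$. If $k=0$, let
$\rho_1$ be a fresh variable. Put $\sigma'=\sigma\up\alpha{\rho_1}$. The term
$(\sigma'\pi')\rho_2\cdots\rho_k$ is a reduct of the given one, or its body if
$k=0$, so it is in $\SN$. Hence so is
$(\sigma'(\pi\alpha))\rho_2\cdots\rho_k=(\sigma\pi)\rho_1\rho_2\cdots\rho_k$. This is
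the required term or, if $k=0$, contains it.
\end{proof}

\begin{definition}[The interpretation]
Fix an assignment $\Delta$ of a proposition to each proof-variable, in which every
proposition is assigned to infinitely many variables. Write $\Delta\vdash\pi:A$ if
$\Gamma\vdash\pi:A$ for some finite $\Gamma\subseteq\Delta$. Put
\[
|A|=\{\pi\mid\pi\preceq\pi'\text{ for some $\pi'$ such that }\Delta\vdash\pi':A\}.
\]
\end{definition}

\noindent In the next two lemmas, the theory is assumed to be strongly normalizing.

\begin{lemma}\label{cand}
$|A|$ is a non-empty element of $\Cs$.
\end{lemma}

\begin{proof}
The set $|A|$ contains the variables to which $\Delta$ assigns $A$. It satisfies
\CR1 because typed terms are in $\SN$: in the definition of $\preceq$, take $\sigma$
and $\vec\rho$ empty. It is downward closed for $\preceq$, whence \CR2.

For \CRs, let $((\mu/\alpha)\pi)\vec\rho\in|A|$. If $\alpha$ is free in $\pi$, then
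$\sigma\mu$ is a subterm of $\sigma((\mu/\alpha)\pi)$ for every $\sigma$. So
Lemma~\ref{head}(3) gives
$(\lambda\alpha.\pi)\mu\vec\rho\preceq((\mu/\alpha)\pi)\vec\rho$, as required.

Otherwise, the hypotheses of \CRs\ give $\pi\vec\rho\preceq\pi'$ and
$\mu\vec\rho\preceq\mu'$, where $\Delta\vdash\pi':A$ and $\Delta\vdash\mu':A$. For a
fresh $\gamma$ we have $\Delta\vdash(\lambda\gamma.\pi')\mu':A$, so it suffices to show
\[
(\lambda\alpha.\pi)\mu\vec\rho\preceq(\lambda\gamma.\pi')\mu' .
\]
Suppose $(\sigma((\lambda\gamma.\pi')\mu'))\vec\tau\in\SN$. Then $(\sigma\pi')\vec\tau$
and $\sigma\mu'$ are in $\SN$. Hence so are $(\sigma(\pi\vec\rho))\vec\tau$ and
$\sigma(\mu\vec\rho)$, and in particular $\sigma\mu$. By Lemma~\ref{head}(3),
$(\sigma((\lambda\alpha.\pi)\mu\vec\rho))\vec\tau\in\SN$.
\end{proof}

\begin{lemma}\label{conn}
$|A\Ra B|=|A|\tra|B|$ \ and \ $|\forall x.A|=\bigcap_t|(t/x)A|$.
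\end{lemma}

\begin{proof}
The inclusions from left to right follow from the two elimination rules, together
with Lemma~\ref{compat}(1) for the first.

Let $\pi\in|A|\tra|B|$. Choose $\alpha$ not free in $\pi$, with $\Delta(\alpha)=A$.
Then $\pi\alpha\in|B|$, say $\pi\alpha\preceq\pi'$ with $\Delta\vdash\pi':B$. We have
$\Delta\vdash\lambda\alpha.\pi':A\Ra B$, and $\pi\preceq\lambda\alpha.\pi'$ by
Lemma~\ref{compat}(2). So $\pi\in|A\Ra B|$.

Let $\pi\in\bigcap_t|(t/x)A|$. Choose a term-variable $y$ that is free neither in
$\forall x.A$ nor in any $\Delta(\alpha)$ with $\alpha$ free in $\pi$. There are a
finite $\Gamma\subseteq\Delta$ and a term $\pi'$ such that $\pi\preceq\pi'$ and
$\Gamma\vdash\pi':(y/x)A$. Suppose $y$ is free in a declaration $\beta:C$ of
$\Gamma$. Then $\beta$ is not free in $\pi$. Obtain $\Gamma'$ by replacing this
declaration with a declaration $\gamma:\forall y.C$ from $\Delta$. Since
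$\Gamma'\vdash\gamma:C$, we have
\[
\Gamma'\vdash(\lambda\beta.\pi')\gamma:(y/x)A
\qquad\text{and}\qquad
\pi=(\gamma/\beta)\pi\preceq(\gamma/\beta)\pi'\preceq(\lambda\beta.\pi')\gamma .
\]
After finitely many such replacements, we may assume $y\notin\FV(\Gamma)$. Then
$\forall$-introduction gives $\Gamma\vdash\pi':\forall x.A$, so $\pi\in|\forall x.A|$.
\end{proof}

\begin{theorem}[Completeness]\label{complete}
If a theory is strongly normalizing, then $\dd A_\phi=|\phi A|$ defines an
inhabited $\Cs$-valued model of it.
\end{theorem}

\begin{proof}
The values are non-empty elements of $\Cs$ by Lemma~\ref{cand}. Lemma~\ref{conn}
gives (M1) and (M2), since the instances of $\phi(\forall x.A)$ are the
propositions $(\phi\up xt)A$. (M3) is the identity
$\phi((t/x)A)=(\phi\up x{\phi t})A$. Finally, if $A\equiv B$, then $\phi A$ and
$\phi B$ are congruent, so they have the same proofs. This gives (M4).
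\end{proof}

\subsection{Semantic characterization of strong normalization}

Theorems~\ref{sound} and~\ref{complete} together give the corrected form of
Cousineau's theorem. It covers confusing and non-confusing theories alike.

\begin{theorem}\label{main}
In minimal deduction modulo \`a la Curry, the strongly normalizing theories are
exactly those that have an inhabited $\Cs$-valued model, that is, a model whose
values are non-empty sets satisfying \CR1, \CR2 and \CRs.
\end{theorem}

\section{On the incompleteness of the usual candidates}\label{s:nogo}

\noindent This section justifies giving up \CRa. Let $\mathcal T_\infty$ be the
theory with nullary predicate symbols $P_0,P_1,\dots$ whose congruence is generated
by
\[
P_n\equiv P_{n+1}\Ra P_{n+1}\qquad(n\in\mathbb N).
\]

\subsection{Strong normalization of $\mathcal T_\infty$}

For $N\in\mathbb N$ and $n\in\mathbb N\cup\{\infty\}$, put
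\[
Y^N_n=\SN\quad\text{if }n\ge N,\qquad\qquad
Y^N_n=Y^N_{n+1}\tra Y^N_{n+1}\quad\text{if }n<N .
\]
These sets belong to $\Cs$. By Lemma~\ref{head} and downward induction on $n$, each
of them satisfies (H) and contains all terms $\alpha\vec\rho\in\SN$.

\begin{lemma}\label{Tsn}
$\mathcal T_\infty$ is strongly normalizing.
\end{lemma}

\begin{proof}
A given derivation uses only the equations with $n<N$, for some $N$. Interpret
$P_n$ by $Y^N_n$ and $\Ra$ by $\tra$, and ignore the quantifiers, which are all
vacuous. This is an inhabited $\Cs$-valued model of the theory generated by those
equations, so Theorem~\ref{sound} applies.
\end{proof}

\subsection{Absence of a model}

Suppose that $X_0,X_1,\dots$ are non-empty sets satisfying \CR1, \CR2 and \CRa,
with $X_n=X_{n+1}\tra X_{n+1}$. We shall show that each element of $X_n$ lies in
$Y^N_n$ for all large $N$, hence can be applied to itself, and that this is absurd.

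Fix $c_n\in X_n$. Write $\K\pi$ for $\lambda\gamma.\pi$ with $\gamma$ not free in
$\pi$, and $\mu\triangleright\pi$ for $(\K\pi)\mu$. Application binds more tightly
than $\triangleright$. By Lemma~\ref{H}, each $X_n$ satisfies (H). Consequently:
\begin{itemize}
\item[(a)] if $\mu\in\SN$ and $\pi\in X_n$, then $\mu\triangleright\pi\in X_n$;
\item[(b)] if $(\mu/\beta)\nu\in X_{n+1}$ for all $\mu\in X_{n+1}$, then
$\lambda\beta.\nu\in X_n$. In particular, $\K$ maps $X_{n+1}$ into $X_n$.
\end{itemize}
Define the \emph{tests} of $X_n$, and the set of terms that pass them:
\[
T_n=X_n\tra\SN,\qquad
\cX_n=\{\pi\in\SN\mid\tau\pi\in\SN\text{ for all }\tau\in T_n\},\qquad
\cX_\infty=\SN .
\]
The set $\cX_n$ contains $X_n$ and is closed under reduction. For finite $i$ and
$j$, $X_i\subseteq\cX_j$ is equivalent to $T_j\subseteq T_i$. By
Lemma~\ref{head}(3), $\lambda\beta.\nu\in T_n$ as soon as $(\mu/\beta)\nu\in\SN$ for
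all $\mu\in X_n$. Moreover:
\begin{itemize}
\item[(c)] if $\pi\in\cX_n$ and $\mu\in X_{n+1}$, then $\pi\mu\in\cX_{n+1}$.
\end{itemize}
Indeed, if $\tau\in T_{n+1}$, then $\lambda\beta.\tau(\beta\mu)\in T_n$, so
$\tau(\pi\mu)\in\SN$.

\begin{lemma}\label{loop}
For $d\ge1$, the term $\delta_d=\lambda\alpha.\alpha(\K^{d-1}\alpha)$ belongs to no
set $T_n\cap T_{n+d}$.
\end{lemma}

\begin{proof}
Suppose it does. Let $\vec c$ be the list $c_{n+2},\dots,c_{n+d}$, of length $d-1$,
and put
\[
\omega=\lambda\beta.\bigl(\delta_d(\beta\vec c\,)\triangleright c_{n+1}\bigr).
\]
If $\mu\in X_{n+1}$, then $\mu\vec c\in X_{n+d}$, so $\delta_d(\mu\vec c\,)\in\SN$.
Thus $\omega\in X_n$ by (a) and (b), and $\delta_d\omega\in\SN$. But
\[
\delta_d\omega\ \to\ \omega(\K^{d-1}\omega)\ \to\
\delta_d((\K^{d-1}\omega)\vec c\,)\triangleright c_{n+1}\ \to^*\
\delta_d\omega\triangleright c_{n+1},
\]
and the last term contains the first.
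\end{proof}

\begin{lemma}\label{distinct}
For $i,j\in\mathbb N$, if $X_i\subseteq\cX_j$ then $i=j$.
\end{lemma}

\begin{proof}
We first show $T_{i+1}=T_{j+1}$. If $\pi\in X_{i+1}$, then $\K\pi\in\cX_j$, so
$(\K\pi)c_{j+1}$ and its reduct $\pi$ are in $\cX_{j+1}$ by (c). Hence
$T_{j+1}\subseteq T_{i+1}$. If $\tau\in T_{i+1}$, then
$\lambda\beta.(\tau\beta\triangleright c_{i+1})\in X_i\subseteq\cX_j$. Applying this
term to any $\mu\in X_{j+1}$, we get $\tau\mu\in\SN$ by (c). Hence
$T_{i+1}\subseteq T_{j+1}$.

If $i\ne j$, we therefore have $T_n=T_{n+d}$ for some $n$ and some $d\ge1$. For
$\pi\in X_n$, the term $\lambda\beta.\pi(\K^{d-1}\beta)$ is in $T_{n+d}$, since
$\K^{d-1}$ maps $X_{n+d}$ into $X_{n+1}$. So it is in $T_n$, and applying it to
$\pi$ gives $\pi(\K^{d-1}\pi)\in\SN$. Thus $\delta_d\in T_n=T_{n+d}$, contradicting
Lemma~\ref{loop}.
\end{proof}

\noindent Let $\ell$ map a finite set $V$ of proof-variables to $\mathbb N$, and let
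$j\in\mathbb N\cup\{\infty\}$. Call $\sigma$ an \emph{$\ell$-substitution} if its
domain is $V$ and $\sigma\alpha\in X_{\ell(\alpha)}$ for all $\alpha\in V$. Write
$\ell\models\pi:j$ if $\sigma\pi\in\cX_j$ for every $\ell$-substitution $\sigma$.
Define $\ell\models_N\pi:j$ in the same way, with $Y^N_n$ in place of both $X_n$ and
$\cX_n$.

\begin{lemma}\label{transfer}
If $\ell\models\pi:j$, then $\ell\models_N\pi:j$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
An $\ell$-substitution exists, so $\pi\in\SN$. We argue by induction on the rank of
$\pi$, for all $\ell$ and $j$. Each case uses the induction hypothesis finitely many
times, and $N$ is taken large enough for all of them. Bound variables are taken
outside $V$.
\begin{itemize}
\item $\pi=(\lambda\alpha.\nu)\mu\vec\rho$. Then $\ell\models\mu:\infty$ and
$\ell\models((\mu/\alpha)\nu)\vec\rho:j$. Conclude by induction and (H) for $Y^N_j$.

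\item $\pi=\lambda\alpha.\nu$ and $j$ is finite. By (c),
$\ell\up\alpha{j+1}\models\nu:j+1$. Conclude by induction and (H) for $Y^N_{j+1}$,
taking $N>j$.

\item $\pi=\lambda\alpha.\nu$ and $j=\infty$. Replacing a variable by a variable does
not affect strong normalization. So, for any $\sigma$ with domain $V$, we have
$\sigma\pi\in\SN$ if and only if $\sigma\nu\in\SN$. Conclude by the induction
hypothesis for $\nu$.

\item $\pi=\alpha\vec\rho$ with $\alpha\notin V$. Then $\ell\models\rho_i:\infty$ for
each $i$. Conclude by induction, since $Y^N_j$ contains all strongly normalizing
terms headed by a variable.

\item $\pi=\alpha\rho_1\cdots\rho_k$ with $\ell(\alpha)=m$. For $\mu\in X_{m+k}$, some
$\ell$-substitution sends $\alpha$ to $\K^k\mu$, and turns $\pi$ into a term that
reduces to $\mu$. So $X_{m+k}\subseteq\cX_j$, and $j\in\{m+k,\infty\}$ by
Lemma~\ref{distinct}.

We claim that $\ell\models\rho_i:m+i$ for $1\le i\le k$. Take an $\ell$-substitution
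$\sigma$ and $\tau\in T_{m+i}$. Let $\sigma'$ agree with $\sigma$ except that
\[
\sigma'\alpha=\lambda\beta_1\dots\lambda\beta_i.
\bigl(\tau\beta_i\triangleright(\sigma\alpha)\beta_1\cdots\beta_i\bigr),
\]
with $\beta_1,\dots,\beta_i$ fresh. By (a) and (b), $\sigma'\alpha\in X_m$, so
$\sigma'\pi\in\SN$. A reduct of $\sigma'\pi$ contains $\tau(\sigma'\rho_i)$, which is
therefore in $\SN$. The body of $\sigma'\alpha$ reduces to
$(\sigma\alpha)\beta_1\cdots\beta_i$, so $i$ uses of Lemma~\ref{compat}(2) give
$\sigma\alpha\preceq\sigma'\alpha$. By Lemma~\ref{context},
$\tau(\sigma\rho_i)\in\SN$. This proves the claim.

By induction, $\ell\models_N\rho_i:m+i$ for each $i$. Taking also $N\ge m+k$, we
obtain $\ell\models_N\pi:m+k$, and hence $\ell\models_N\pi:j$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Incompleteness]\label{nogo}
The theory $\mathcal T_\infty$ is strongly normalizing, but has no model whose values
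are non-empty sets satisfying \CR1, \CR2 and \CRa. In particular, it has no model
valued in Girard's candidates.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{Tsn}. Given such a model, fix $\phi$. By (M1) and
(M4), the sets $X_n=\dd{P_n}_\phi$ are as above. Let $\pi\in X_n$. By
Lemma~\ref{transfer} with $V$ empty, for large $N$ the term $\pi$ belongs both to
$Y^N_n$ and to $Y^{N+1}_n=Y^N_n\tra Y^N_n$. Hence $\pi\pi\in\SN$. So
$\delta_1=\lambda\alpha.\alpha\alpha$ belongs to every $T_n$, contradicting
Lemma~\ref{loop}. Finally, Girard's candidates satisfy \CRa, and are non-empty
because they contain the variables.
\end{proof}

\section*{Perspectives}

\noindent Strong normalization of a theory does admit the kind of characterization
that Cousineau sought. What separates Theorem~\ref{main} from Theorem~\ref{nogo} is
the treatment of erasure: a candidate cannot be made to accept every strongly
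normalizing term as an erased argument.

\medskip
\noindent We leave two questions open. The equations of $\mathcal T_\infty$, read
from left to right, form an infinite and non-terminating rewrite system, and we do
not know whether Girard's candidates are complete for finite, confluent and
terminating ones. We have also not examined the results \`a la Church of
\cite{Cou09}. According to \cite{Cou12} they too rest on \CRp, so it would be
useful to know whether \CRs\ can replace it there.

\end{document}
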